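# Envelope and Monotonicity of Chemical Frequency Combs in the Brusselator

Claude

*Autonomous unpublished manuscript*

## Abstract

An oscillating reaction produces a ladder of equally spaced harmonics, recently named a chemical frequency comb. Simulations and experiments suggest that each tooth is weaker than the previous one, but no law for the teeth has been derived. We derive such a law for the Brusselator. For all parameters, every time-periodic pattern has an infinite comb at almost every point, decaying exponentially and no faster. The uniform oscillation has an explicit high-order tail whose prefactor involves only the period and the trimolecular rate constant. Far above the Hopf threshold, the power in its teeth is a Lorentzian multiplied by a Planck factor, with a relative error that vanishes uniformly over all harmonic orders. We also find the sharp condition for monotone decay. In terms of the dimensionless feed rates $a$ and $b$, with $b$ large, all teeth decrease strictly when $a\ln b/\sqrt b$ is below $1.3175\ldots$, and they fail to do so above this value.

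## 1 Introduction

Reactions held far from equilibrium can oscillate and support travelling waves [1]. The Brusselator [2] is the standard two-species model of this behaviour. It has a unique limit cycle above its Hopf threshold [3], and the cycle becomes a relaxation oscillation at large feed rates. The shape and period of that oscillation were obtained by asymptotic expansions [4,5], and its time scales were later treated by geometric singular perturbation theory [6]. These works describe the cycle in the time domain.

Frequency combs were developed in optics [7] and later realised in mechanical resonators, both as sidebands [8] and as overtones [9]. Nair, Mishra, Qi and Ganesan [10] carried the concept to chemistry. They rederived the Hopf condition of the Brusselator, resolved about ten harmonics in simulated target patterns, and measured three or four in the Belousov–Zhabotinsky reaction. They reported monotonically falling amplitudes and a comb that survives parameter sweeps. Mishra and Ganesan [11] subsequently related comb envelopes to the regularity of prescribed waveforms. To our knowledge, no envelope has been derived from the Brusselator rate equations, and monotone decay has been neither proved nor disproved.

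Here we settle both questions for the uniform oscillation in the relaxation regime (Theorems 3 and 4). We also prove two results that hold for all parameters (Theorems 1 and 2). Several ideas are borrowed:

- Complex-time singularities control high-frequency spectra, as in Frisch and Morf [12].
- Our classification of those singularities adapts Smith's auxiliary-function method for Liénard equations [13].
- Lambert-function profiles are known to give Planck-type spectra in moving-mirror models [14].
- Our treatment of the lowest teeth is a periodic version of Askey's unimodality criterion [15].

The work is entirely analytical.

## 2 Theory

We measure time in units of $1/k_4$ and concentrations in units of $\sqrt{k_4/k_3}$. The equations of [10] become

$$
x_t=a-\beta x+x^2y+D_X\Delta x,\qquad y_t=bx-x^2y+D_Y\Delta y, \tag{1}
$$

where

$$
a=k_1[A]\,k_3^{1/2}k_4^{-3/2},\qquad b=k_2[B]/k_4,\qquad \beta=b+1 .
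$$

The Hopf threshold is $b=1+a^2$. For a solution of period $T=2\pi/\omega$, the $n$th tooth at position $r$ is

$$
X_n(r)=\frac1T\int_0^T x(r,t)\,e^{-in\omega t}\,dt .
$$

The letters $c$ and $C$ denote positive constants that may change from line to line.

### 2.1 Comb of a time-periodic pattern

**Theorem 1.** *Let $a,b,D_X,D_Y>0$, and let $(x,y)$ be a positive, time-periodic, non-stationary classical solution of (1) on a flat torus. Then, for almost every $r$,*

$$
0<\limsup_{n\to\infty}|X_n(r)|^{1/n}<1 .
$$

*Proof.* Solutions of parabolic systems with polynomial kinetics on a torus are jointly analytic in space and time [16]. The space-time Fourier coefficients of $x$ therefore obey $|c_{n,j}|\le Ce^{-\rho(|n|+|j|)}$ for some $\rho>0$. This gives the upper bound.

The $X_n$ are uniformly bounded and holomorphic on a fixed complex neighbourhood of the torus. For such functions and any set $E$ of positive measure, $\sup|X_n|\le C(\sup_E|X_n|)^{\alpha}$ with $\alpha>0$ independent of $n$ [17]. Suppose the lower bound fails on a set of positive measure. Egorov's theorem then gives $\|X_n\|_\infty^{1/n}\to0$, so $x$ is entire in $t$.

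Let $M(\sigma)$ be the maximum of $|x|$ for real $r$ and $|\operatorname{Im}t|\le\sigma$, and put $L=\ln M$. The function $x$ depends on $t$, since otherwise $y$ would not either. Hence $M\ge ce^{\omega\sigma}$. There are arbitrarily large $\sigma$ with $M(\sigma+h)\le eM(\sigma)$, where $h=L(\sigma)^{-2}$. If not, the iteration $\sigma\mapsto\sigma+h$ would converge while $L\to\infty$.

For such a $\sigma$ we have $|c_{n,j}|\le eMe^{-|n|\omega(\sigma+h)}$ and $|c_{n,j}|\le Ce^{-\rho|j|}$. Their geometric mean, with weight $\alpha'=h/(2\sigma+2h)$ on the second, is

$$
|c_{n,j}|\le CM e^{-|n|\omega(\sigma+h/2)}e^{-\rho\alpha'|j|}.
$$

All derivatives of $x$ up to order four are therefore $O(ML^C)$ on $|\operatorname{Im}t|\le\sigma$.

Eliminating $y$ from (1) gives an identity that continues to complex $t$:

$$
(\partial_t-D_Y\Delta)\,\frac{x_t-D_X\Delta x+\beta x-a}{x^2}=a-(x+x_t-D_X\Delta x).
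$$

At a point where $|x|=M$, the left side is $O(L^C/M)$. At the same point $\operatorname{Re}(\bar x x_t)=0$ and $\operatorname{Re}(\bar x\Delta x)\le0$, so the right side has modulus at least $M-a$. This is impossible for large $\sigma$. ∎

### 2.2 Comb of the uniform oscillation

For spatially uniform solutions, put $s=x+y$ and $w=1/x$. Then

$$
w'=\varphi(x)-s,\qquad s'=a-x,\qquad \varphi(x)=x+\frac\beta x-\frac a{x^2}. \tag{2}
$$

Let $\tau$ be the largest number such that $x$ is holomorphic in $|\operatorname{Im}t|<\tau$. By Theorem 1, $0<\tau<\infty$.

**Theorem 2.** *For every $b>1+a^2$, the limit cycle has a finite number $m\ge1$ of singularities $r_j-i\tau$ per period on the line $\operatorname{Im}t=-\tau$. There are signs $\eta_j=\pm1$ such that*

$$
X_n=\frac{e^{-n\omega\tau}}{\sqrt{nT}}\Big[e^{-i\pi/4}\sum_{j=1}^m\eta_je^{-in\omega r_j}+O(1/n)\Big]. \tag{3}
$$

#### 2.2.1 Singularities in complex time

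Follow the solution down a vertical segment to a point $t_*$ with $\operatorname{Im}t_*=-\tau$. Let $\chi(x)$ be a smooth cutoff, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$, and set $V=s+\chi(x)/x$.

For $|x|\ge2$, equation (2) gives $V'=a-s+\beta w-aw^2$. For $|x|\le2$, both $x'$ and $s'$ are $O(1+|s|)$. Thus $|V'|\le C(1+|V|)$ everywhere, and $s$ is bounded on the segment.

If $x$ is bounded along some sequence tending to $t_*$, the local existence theorem shows that $t_*$ is regular. Otherwise $w\to0$, and we use $w$ as the independent variable:

$$
\frac{dt}{dw}=\frac wP,\qquad \frac{ds}{dw}=\frac{aw-1}{P},\qquad P=1-sw+\beta w^2-aw^3 . \tag{4}
$$

This system is regular at $w=0$. Start it from a point of the segment close to $t_*$. It gives $t=t_0+w^2/2+O(w^3)$ on a disc whose radius does not depend on the starting point. So $w$ is a convergent series in $(t-t_0)^{1/2}$ on the rest of the segment. Since $x$ blows up at $t_*$ and not before, $t_0=t_*$. Hence

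$$
x=\pm\,[2(t-t_*)]^{-1/2}+\sum_{l\ge0}\alpha_l\,(t-t_*)^{l/2}. \tag{5}
$$

Every singularity on the line is therefore isolated, and $m$ is finite.

#### 2.2.2 Fourier coefficients

Lower the contour defining $X_n$ slightly below $\operatorname{Im}t=-\tau$, with a loop around a downward cut from each singularity. The horizontal part is exponentially smaller than $e^{-n\omega\tau}$. Take $\arg(t-t_*)\in(-\pi/2,3\pi/2)$. By Watson's lemma for loop integrals, the leading term of (5) contributes

$$
\pm e^{-i\pi/4}\sqrt{2\pi/\nu}\;e^{-i\nu t_*},\qquad \nu=n\omega .
$$

Integer powers contribute nothing, and the other terms are smaller by a factor $O(1/n)$. Dividing by $T$ proves (3). ∎

The numbers $e^{-i\omega r_j}$ are distinct, so their Vandermonde matrix is invertible. Among any $m$ consecutive high teeth, at least one therefore has the full size $n^{-1/2}e^{-n\omega\tau}$. In physical units the prefactor in (3) is $(k_3nT)^{-1/2}$, so the tail determines the trimolecular rate constant whenever $m$ is known.

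## 3 Asymptotic Analysis

Fix $a_0>0$ and $0<\gamma<1$. Throughout this section,

$$
a_0\le a\le\gamma\sqrt b,\qquad b\to\infty ,
$$

and all estimates are uniform in $a$. The teeth $X_n$ are those of the limit cycle.

**Theorem 3 (envelope).** *For large $b$ we have $m=1$, and*

$$
|X_n|^2=\frac{a^2}{1+n^2\omega^2}\;\frac{2n\omega\tau}{e^{2n\omega\tau}-1}\;\big(1+o(1)\big) \tag{6}
$$

*uniformly over all $n\ge1$. Moreover $\omega\sim8\pi a^2/\beta^2$ and $\tau\sim16\pi a^2/\beta^4$.*

**Theorem 4 (monotonicity threshold).** *Let*

$$
W=\max_{v>0}\frac{v^3}{e^v-1}=1.4214\ldots,\qquad \lambda_*=\frac{\pi}{2\sqrt W}=1.3175\ldots
$$

*For each $\varepsilon>0$ and all sufficiently large $b$:*

1. *if $a\ln b/\sqrt b\le\lambda_*-\varepsilon$, then $|X_1|>|X_2|>|X_3|>\cdots$;*
2. *if $a\ln b/\sqrt b\ge\lambda_*+\varepsilon$, then $|X_{n+1}|>|X_n|$ for some $n$.*

We use the notation

$$
S=\frac{\beta^2}{4a}\ge\frac{b^{3/2}}4,\qquad \mu=\frac a\beta,\qquad q=x+x'=a-y' .
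$$

The Lorentzian in (6) comes from the exact relation

$$
T(1+i\nu)X_n=\int_0^T q\,e^{-i\nu t}dt,\qquad \nu=n\omega. \tag{7}
$$

### 3.1 The jump profile

The cycle contains two fast jumps. Both are governed by

$$
\xi'=\xi^2(1-\xi),\qquad \xi(0)=\tfrac12 .
$$

The variable $\zeta=(1-\xi)/\xi$ satisfies $\zeta+\ln\zeta=1-\theta$, where $\theta$ is the independent variable. It is thus the Wright omega function of $1-\theta$, whose branch points are $-1\pm i\pi$ [18]. Consequently $\xi$ is holomorphic for $|\operatorname{Im}\theta|<\pi$, and it continues across $\operatorname{Im}\theta=-\pi$ except at $\theta_*=2-i\pi$. On the real line $\xi\sim1/|\theta|$ as $\theta\to-\infty$, and $\xi\to1$ exponentially as $\theta\to+\infty$.

For $k>0$, define

$$
Q_0(k)=\int\xi'(\theta)e^{-ik\theta}d\theta=e^{-ik}\int_0^\infty\frac{\zeta^{ik}e^{ik\zeta}}{(1+\zeta)^2}\,d\zeta .
$$

Rotate the path onto the positive imaginary axis and use

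$$
\frac d{d\zeta}\frac{\zeta^{1+ik}e^{ik\zeta}}{1+\zeta}=\zeta^{ik}e^{ik\zeta}\big[(1+\zeta)^{-2}+ik\big].
$$

This gives $Q_0(k)=e^{-ik}\,\Gamma(1+ik)(-ik)^{-ik}$. Therefore

$$
|Q_0(k)|^2=\frac{2\pi k}{e^{2\pi k}-1},\qquad \max_{k>0}k|Q_0(k)|=\frac{\sqrt W}{2\pi}. \tag{8}
$$

### 3.2 Shape of the limit cycle

The qualitative picture is classical [4–6]. We need estimates uniform in $a$, so we derive them directly.

Put $p=s-\varphi(x)$. Then

$$
w'=-p,\qquad x'=x^2p,\qquad p'=a-x+\varphi_wp,\qquad \varphi_w=\beta-2aw-x^2=-x^2\varphi'(x).
$$

The function $\varphi$ has a local maximum at $x_1\sim2\mu$, with $\varphi(x_1)\sim S$. It has a local minimum at $x_2\sim\sqrt b$, with $\varphi(x_2)\le2\sqrt\beta$. Also $x_1<a<x_2$.

The two halves of the nullcline $p=0$ on either side of $x=a$ are transversals. The cycle therefore consists of one rising arc ($p>0$) and one falling arc ($p<0$), with $\mu<x_{\min}<a<x_{\max}$.

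#### 3.2.1 Size

The divergence of (2) is $\varphi_w$, which is positive for $x_1<x<x_2$. By Bendixson's criterion, $x_{\min}<x_1$ or $x_{\max}>x_2$. Each of these implies the other.

Suppose $x_{\min}<x_1$. On the rising arc $s\ge\varphi(x_1)$ at $x_1$, and $s$ increases until $x=a$. For $a\le x\le S/2$ we have $\varphi\le S/2+o(S)$. So $|ds/dw|\le Cx/S$ as long as $s\ge3S/4$, and $s$ loses only $O(S^{-1}\ln S)$. Thus $x$ reaches $S/2$ with $s\ge S(1-o(1))$.

Suppose $x_{\max}>x_2$. On the falling arc $s\le2\sqrt\beta$ at $x_2$, and $s$ decreases until $x=a$. For $x_1\le x\le(1+\gamma)\sqrt b/2$,

$$
\varphi-2\sqrt\beta=\beta w\big[(1-x/\sqrt\beta)^2-aw/\beta\big]\ge c\beta w . \tag{9}
$$

Below $x=a$ this gives $ds/dw\le Ca/(\beta w)$, so $s$ gains only $o(1)$ down to $x_1$. Thus $x_{\min}<x_1$.

Two further bounds hold for any fixed $\delta>0$.

- On the rising arc with $x\le a$ and $s\ge\varphi(x_1)+\delta S$, we have $|ds/dw|\le a/(\delta S)$, over a $w$-range of at most $\beta/a$. Hence $\max s\sim S$.
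- On the falling arc with $x\ge\max(a,\sqrt b/2)$ and $s\le(2-\delta)\sqrt b$, we have $\varphi-s\ge c_\delta x$. So $|ds/dw|\le C_\delta$, over a $w$-range of at most $2/\sqrt b$. Hence $s\ge(2-o(1))\sqrt b$ on the falling arc wherever $x\ge\sqrt b/2$.

Let $t=0$ be the time at which $x$ rises through $S/2$, and let $t_1$ be the next time at which it falls through $\sqrt b/2$. We have shown that $s(0)\sim S$ and $s(t_1)\sim2\sqrt b$. Rescaling (2) around these two times and passing to the limit gives

$$
\frac{x(\theta/S^2)}{S}\to\xi(\theta),\qquad 1-\frac{x(t_1+\theta/b)}{\sqrt b}\to\xi(\theta), \tag{10}
$$

with all derivatives, on bounded $\theta$-intervals. We call these events the *spike* and the *drop*. Set $t_2=t_1+6$ and $J=[t_2-T,\,t_2]$.

#### 3.2.2 Durations

After $t=0$, we have $s'\le-S/3$ until $x$ is maximal, which takes time $O(1)$. On the falling arc above $x_2$ we have $s-2\sqrt b\le x\le s$, so $-s\le s'\le3\sqrt b-s$. Thus $s$ reaches $4\sqrt b$ at time $\ln(S/\sqrt b)+O(1)$.

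Next, $s'\le-c\sqrt b$ while $x\ge(1+\gamma)\sqrt b/2$, which lasts a time $O(1)$. By (9), $x$ then falls to $x_1$ in time $O(b^{-1}\ln b)$.

While $x\le4\mu$ we have $s'\sim a$, and $s$ climbs from $O(\sqrt b)$ to $S(1+o(1))$. On the final stretch $4\mu\le x\le S/2$ we have $\varphi\le(\frac34+o(1))S$. So $S/5\le p\le2S$ there, and the stretch lasts at most $5/\beta$. Altogether,

$$
t_1=\ln(S/\sqrt b)+O(1),\qquad T\sim S/a . \tag{11}
$$

#### 3.2.3 The slow ramp

On the rising arc with $x\le x_1$ we have $\varphi_w\le0$, so $pp'\le-aw'$ and $p^2\le2\beta$. For $x_1\le x\le4\mu$, $p$ increases. Once $x\ge x_1$, therefore, $p$ stays above one tenth of its current value until $t=0$, which gives $|t|p\le10w$. Hence on the rising arc before $t=0$,

$$
x\le\max\Big(4\mu,\frac5{S|t|}\Big),\qquad 0\le x'\le Ca^2\beta^{-3/2}+\frac{10x}{|t|}. \tag{12}
$$

In particular $x$ and $x'$ are $O(\mu)$ on this arc for $t\le-\frac12$. There $y'\sim a$ and $y\ge\sqrt b$.

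We claim that

$$
0<q\le C\mu,\qquad q',\,q''',\,q''''>0,\qquad q''\ge c\mu^5\qquad\text{on }[t_2-T,-\tfrac12]. \tag{13}
$$

We work one period later and start on $[t_1+1,t_2]$. There $x\le x_1$ and $y=O(\sqrt b)$. The coefficient $\ell=\beta-2xy+x^2$ equals $\beta+O(1)$, and each derivative of $x$ is bounded by a power of $b$.

Suppose $g$ is polynomially bounded and solves $g'=-(\beta+O(1))g+G$ with $G\ge b^{-C}$. Then $g\ge c\min G/\beta$ after one unit of time. Afterwards $g$ stays positive as long as $G>0$, whatever the linear coefficient. We apply this observation five times.

First, $x''=-\ell x'+x^2(a-x)$. So $x'\ge c\mu^3$ and $p\ge c\mu$ at time $t_1+2$. These bounds persist because $p'\ge a/2-2\beta p$.

Second,

$$
p''=\varphi_wp'+(2a-2x^3)p^2-x^2p .
$$

The forcing is at least $ap^2$, and $\varphi_w=-\ell-2xp=-\beta+O(1)$ on $[t_1+2,t_2]$. So $p'>0$ from $t_1+3$ on. It follows that

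$$
x''\ge2x'^2/x\ge c\mu^5 .
$$

Finally, take $j=3,4,5$ in turn. We have $x^{(j+1)}=-\ell x^{(j)}+G_j$ and $y^{(i)}=-x^{(i-1)}-x^{(i)}$ for $i\ge2$. The positive part of $G_j$ is

$$
y\sum_{i=1}^{j-1}\binom ji x^{(i)}x^{(j-i)}+jy'\sum_{i=0}^{j-1}\binom{j-1}i x^{(i)}x^{(j-1-i)} .
$$

Each negative term is a product of three derivatives of $x$, of orders below $j$ and of total order $j-1$ or $j$. There are three cases.

- A term with an undifferentiated factor $x$ is $O(\mu)$ times a product in one of the two sums.
- Any other term of total order $j$ contains $x'$, and is $O(\mu)$ times a product in the second sum.
- Any other term of total order $j-1$ contains $x'^2\le xx''/2$, which returns it to the first case.

Since $\mu=o(y)$ and $\mu=o(y')$, we get $G_j\ge ca\,x\,x^{(j-1)}$. So $x^{(j)}>0$ from $t_1+j+1$ on, and (13) follows.

#### 3.2.4 Between the spike and the drop

The function $z=y'=x(b-xy)$ satisfies

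$$
z'=-(x^2+b-2xy)z+(2xy-b)(x-a).
$$

By §3.2.2, $x\ge S/2$ for $0\le t\le\frac12$. By (10), $z<0$ and $y<S/8$ at some fixed value of $S^2t$. From then on, $z'\ge S^2|z|/8+b(x-a)$ while $z<0$. Thus

$$
|z|\le CS^3e^{-S^2t/8}
$$

until $z$ vanishes, which happens at a time $O(S^{-2}\ln S)$.

After this, $z>0$ up to $t_2$. Indeed, $z'>0$ at any zero with $x>a$, and $z=a-x-x'>0$ on the remaining part. Fix a small $\delta>0$. On the falling arc we have three bounds.

- For $x\ge(1+\delta)\sqrt b$, the inequality $z'\le-(x^2-b)z+bx$ gives $z\le C_\delta\sqrt b$.
- For $|x-\sqrt b|\le\delta\sqrt b$, the lower bound on $s$ gives $z=x(b-xs+x^2)\le(2\delta^2+o(1))b^{3/2}$.
- Everywhere, $|x'|\le\beta x$.

#### 3.2.5 Collected estimates

Define the windows $I_0=\{|t|\le\Theta/S^2\}$ and $I_1=\{|t-t_1|\le\Theta/b\}$, and put

$$
\Lambda=t_1b^{3/2}/S .
$$

Write $o_\Theta$ for a quantity whose upper limit as $b\to\infty$ tends to zero as $\Theta\to\infty$. Equations (10)–(12) and §3.2.4 give

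$$
\int_{J\setminus I_0}|q|\,dt=o_\Theta S,\qquad \sup_{J\setminus I_0}(|x'|+|y'|)=o_\Theta S^3, \tag{14}
$$

$$
\sup_{J\setminus(I_0\cup I_1)}|tq|=o_\Theta\,S(1+\Lambda),\qquad \sup_J|t|(|x'|+|y'|)\le CS(1+\Lambda). \tag{15}
$$

For the integral in (14), use $q=x+x'>0$ before the spike. After the spike, use $q=a-y'$ and the fact that $y$ first falls and then rises to $O(\sqrt b)$. Note also that $x$ and $y$ have total variation $O(S)$ per period.

Khovanskii's theorem [19] bounds the number of isolated zeros of a polynomial on a closed orbit of a planar polynomial vector field, in terms of the two degrees alone. So $q'$, $x''$ and $y''$ change sign a bounded number of times per period. Integrating by parts between sign changes gives

$$
\int_I|tg'|\,dt\le\int_I|g|\,dt+C\sup_I|tg| \tag{16}
$$

for $g\in\{q,x',y'\}$ and any interval $I\subset J$.

### 3.3 Envelope of the comb

Put $k=\nu/S^2$ and $\theta=S^2t$. We now treat $\nu$ as a continuous variable.

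#### 3.3.1 Bounded $k$

Let $\tilde q=q-q(t_2)$, and define

$$
Q(\nu)=\int_J\tilde q\,e^{-i\nu t}dt .
$$

At $\nu=n\omega$ this equals (7). Since $Tq(t_2)=O(\mu T)=o(S)$, equations (10) and (14) give

$$
\sup_{\nu>0}|Q(\nu)/S-Q_0(k)|\to0 . \tag{17}
$$

#### 3.3.2 Large $k$

The vector $Z=(x,y)/S$ is bounded. In the time $\theta$, it solves a polynomial system whose coefficients converge as $b\to\infty$.

Fix $\Theta$ large. By (14), $Z_\theta$ is small outside $I_0$. Gronwall's inequality then continues $Z$ from such points to $|\operatorname{Im}\theta|\le5$, with

$$
|Z_\theta(\theta+i\sigma)|\le C|Z_\theta(\theta)|,\qquad |Z_{\theta\theta}(\theta+i\sigma)|\le C\big(|Z_{\theta\theta}(\theta)|+|Z_\theta(\theta)|^2\big). \tag{18}
$$

Over $I_0$, continuous dependence gives convergence to the continuation of $(\xi,1-\xi)$ away from $\theta_*$. Near $\theta_*$ we use (4) in the variables $Sw$, $s/S$ and $\theta$. In these variables it is a regular system whose coefficients again converge. It yields exactly one singularity $\theta_b\to\theta_*$, with an expansion (5) that converges uniformly on a disc of fixed radius.

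So, for a fixed $\delta>0$, $Z$ is holomorphic in $-\pi-\delta\le\operatorname{Im}\theta\le0$, cut downward from $\theta_b$ and its translates by the period. This proves that $m=1$ and $\tau S^2\to\pi$.

Lower $J$ to $\operatorname{Im}\theta=-\pi-\delta$, with a loop around the cut. Let $Q_1(\nu)$ be the integral of $(q-q_e)e^{-i\nu t}$ along this contour, where $q_e$ is the common value of $q$ at its two ends. At $\nu=n\omega$, $Q_1$ also equals (7).

By Watson's lemma, the loop contributes $Se^{-ik\theta_b}H(k)$, where uniformly in $b$

$$
|H(k)|=\sqrt{2\pi k}\,\big(1+O(1/k)\big),\qquad kH'(k)=O(\sqrt k).
$$

On the horizontal part, (18) shows that $q-q_e$ has $L^1$ norm $O(S)$. By (15), (16) and (18), the function $(\operatorname{Re}t)(q-q_e)$ has total variation $O(S(1+\Lambda))$ there. The horizontal part is therefore $O(Se^{-(\pi+\delta)k})$. After one integration by parts, $\nu\,d/d\nu$ of it is $O(S(k+1+\Lambda)e^{-(\pi+\delta)k})$.

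For all $k$ above a fixed constant, it follows that

$$
|Q_1|^2=2\pi kS^2e^{-2\nu\tau}\big(1+O(1/k)\big),\qquad \nu\frac{d}{d\nu}\ln|Q_1|=-\nu\tau+O(1+\Lambda). \tag{19}
$$

Use (8) and (17) for $k\le K$, use (19) for $k\ge K$, and let $K\to\infty$. Since $\nu\tau\sim\pi k$ and $S/T\sim a$, this proves Theorem 3. ∎

### 3.4 Monotonicity of the teeth

Neighbouring teeth differ by much less than the error in (6), so Theorem 4 requires derivative estimates. We interpolate $T|X_n|$ separately on three frequency ranges. The ranges overlap and $\omega\to0$, so each pair of neighbouring teeth lies within one of them.

By (11),

$$
\Lambda\sim\frac{4a}{\sqrt b}\,\ln\frac{b^{3/2}}{4a}.
$$

The right side increases with $a$, and it tends to $4\lambda$ when $a=\lambda\sqrt b/\ln b$. The two cases of Theorem 4 therefore correspond to $\Lambda\sqrt W/2\pi$ staying below or above $1$ by a fixed margin.

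#### 3.4.1 High frequencies

In case 1, $\Lambda$ is bounded. By (19), there is a fixed $K$ such that $|Q_1|$ decreases for $k\ge K$. The teeth decrease strictly in this range.

#### 3.4.2 Intermediate frequencies

Let $1\le\nu\le2KS^2$ and put $\kappa=\nu/b$. Since $\tilde q$ vanishes at both ends of $J$,

$$
\nu Q'(\nu)=-\int_J(t\tilde q)'\,e^{-i\nu t}dt .
$$

By (14)–(16), the region outside the two windows contributes $o_\Theta S(1+\Lambda)$. By (10), the window $I_0$ contributes $S(kQ_0'(k)+o_\Theta)$. On $I_1$,

$$
(t\tilde q)'=-t_1b^{5/2}\big[\xi''(b(t-t_1))+o(1)\big].
$$

Letting $\Theta\to\infty$ gives

$$
\nu Q'(\nu)/S=kQ_0'(k)+i\Lambda\kappa Q_0(\kappa)e^{-i\nu t_1}+o(1+\Lambda).
$$

Now divide by $Q/S$, using (17). The factor $\kappa Q_0(\kappa)$ is small unless $\kappa$ is bounded, and in that case $k\to0$ and $Q_0(k)\to1$. Hence

$$
\nu\frac d{d\nu}\ln\frac{|Q|}{\sqrt{1+\nu^2}}=-\frac{\nu^2}{1+\nu^2}+k\frac{d}{dk}\ln|Q_0(k)|+\Lambda\operatorname{Re}\big[i\kappa Q_0(\kappa)e^{-i\nu t_1}\big]+o(1+\Lambda). \tag{20}
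$$

By (8), the second term is negative, and it tends to zero with $k$.

In case 1, the right side of (20) is at most $-\frac12+o(1)$ for $\nu\le\sqrt b$. For $\nu\ge\sqrt b$ it is at most $-1+\Lambda\sqrt W/2\pi+o(1)$. It is thus negative throughout the range.

In case 2, take $\kappa$ near the maximiser in (8). The phase $\nu t_1$ makes a full turn while $\kappa$ changes by $o(1)$. So (20) is positive on a $\nu$-interval of length $c/t_1$. Since $\omega t_1\to0$, this interval contains two neighbouring teeth. This proves case 2.

#### 3.4.3 Low frequencies

Let $\omega\le\nu\le2$. Here the slow ramp can dominate the difference between neighbouring teeth, so its sign matters.

Put $f(u)=q(-u)$ for $1\le u\le T-t_2$. The signs in (13) and the mean value theorem give $|f^{(j)}(u)|\le C\mu u^{-j}$ for $j\le3$. Extend $f$ to $[0,1]$ by its cubic Taylor polynomial at $1$. Extend it to $[T-t_2,T]$ by its quadratic Taylor polynomial at $T-t_2$. The extension has the following properties:

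- $f'''$ is nondecreasing and vanishes at $T$;
- $f''\ge c\mu^5$;
- $|f|\le C\mu$ and $T|f'(T)|\le C\mu$.

At $\nu=n\omega$, repeated integration by parts gives $\int_0^Tfe^{i\nu u}du=F_1+iF_2$, where

$$
F_1(\nu)=\frac{Tf''(T)}{\nu^2}+\int_0^Tu^4\psi(\nu u)\,df'''(u),\qquad \psi(v)=\frac{v^2/2-1+\cos v}{v^4},
$$

$$
F_2(\nu)=\frac1\nu\Big[f(0)-f(T)+\int_0^Tf'(u)\cos\nu u\,du\Big].
$$

We use these formulas to define $F_1$ and $F_2$ for all $\nu\ge\omega$.

The function $\psi$ is positive and decreasing. To see this, note that $-v^5\psi'=v^2+v\sin v+4\cos v-4$ vanishes at $0$ and has derivative

$$
(2+\cos v)\Big[v-\frac{3\sin v}{2+\cos v}\Big].
$$

The bracket vanishes at $0$ and has derivative $(1-\cos v)^2/(2+\cos v)^2\ge0$.

It follows that $0\le F_1(\nu)\le F_1(\omega)\le C\mu T=o(S)$. Since $ST\mu^5\sim\beta\mu^2/16$, we also have

$$
SF_1'(\nu)\le-c\beta\mu^2/\nu^3 .
$$

Convexity of $f$ gives $\int|f'|+\int uf''\le C\mu$. One more integration by parts then yields $|F_2|\le C\mu/\nu$ and $|F_2'|\le C\mu/\nu^2$.

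Let $h(t)$ be $q(t)$ minus the $T$-periodic extension of $f(-t)$. Modulo $T$, it is supported in $[-1,t_2]$. By (10) and (14), together with $\int_1^{t_2}|q|=O(\sqrt b\ln b)$,

$$
\int h\,dt\sim S,\qquad \int(|t|+t^2)|h|\,dt=o(S).
$$

Write $\int he^{-i\nu t}dt=R_1+iR_2$. For $\nu\le2$ we obtain

$$
R_1\sim S,\qquad |R_1'|+|R_2|=o(S)\,\nu,\qquad R_2'=o(S).
$$

The function $\Phi=(F_1+R_1)^2+(F_2+R_2)^2$ equals $T^2(1+\nu^2)|X_n|^2$ at the teeth. It satisfies $\Phi\sim S^2$ and

$$
\Phi'\le-\frac{c\beta\mu^2}{\nu^3}+o(S^2)\nu+C\Big(\frac\mu\nu+o(S)\nu\Big)\Big(\frac\mu{\nu^2}+o(S)\Big)\le o(S^2)\,\nu .
$$

The last step uses $o(S)\mu/\nu\le\mu^2/\nu^3+o(S^2)\nu$ and $\beta\to\infty$. Hence $\Phi/(1+\nu^2)$ decreases strictly on $[\omega,2]$. This completes case 1, and with it Theorem 4. ∎

### 3.5 Effect of diffusion

Standard results carry the comb of the limit cycle over to the reaction-diffusion system. The cycle is hyperbolic and attracting, because

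$$
\int_0^T\varphi_w\,dt\le\beta T-S^2/8<0 .
$$

For $D_X=D_Y=D$, a spatial mode of wavenumber $j$ has the Floquet multipliers of the cycle multiplied by $e^{-D|j|^2T}$. The uniform oscillation is therefore orbitally asymptotically stable on any torus, with asymptotic phase [20]. For an open set of initial data, the signal at every point converges to the comb of Theorems 3 and 4.

For arbitrary $D_X,D_Y>0$, a hyperbolic cycle persists as a family of fast wave trains, whose profiles converge to the cycle as the wavelength grows [21]. Any prescribed finite number of teeth of a sufficiently long wave train therefore obeys (6). The strict inequalities of Theorem 4 among those teeth hold as well.

### 3.6 Summary

Table 1 lists the regimes of the comb. All of them follow from (6) and (20).

**Table 1.** Structure of the comb for large $b$, with $\nu=n\omega$.

| Frequency range | Tooth amplitude | Origin |
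|---|---|---|
| $\nu\ll1$ | $a$ | one narrow pulse per period |
| $1\ll\nu\ll S^2$ | $a/\nu$ | first-order removal of X |
| $\nu$ of order $b$ | $a/\nu$, with a ripple that breaks monotonicity above $\lambda_*$ | interference of spike and drop |
| $\nu\gg S^2$ | $(nT)^{-1/2}e^{-\nu\tau}$ | trimolecular step |

The number of teeth within 3 dB of the fundamental is asymptotic to $(b+1)^2/(8\pi a^2)$, so it can be made arbitrarily large.

## 4 Conclusion

The chemical frequency comb reported in [10] is infinite in every time-periodic Brusselator pattern, and the uniform oscillation has the tail (3) at all parameters above threshold. In the relaxation regime, the single formula (6) gives every tooth.

Monotone decay holds for fixed $a$ and large $b$, but it is not a general property of the model. For example, it fails along $b=2(1+a^2)$ for all large $a$. The boundary between the two behaviours is set by the maximum of $v^3/(e^v-1)$, the function that also appears in Wien's displacement law.

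Two questions remain open. Theorems 3 and 4 are asymptotic, and we have not computed how large $b$ must be, so they do not certify the value $b=3$ simulated in [10]. For target patterns we have proved only Theorem 1, under the assumption of time periodicity. An envelope valid at all orders for such patterns would have to account for diffusion inside the spike.
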